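\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On Krylov's theorem for Isaacs equations]
{A short proof of Krylov's approximation theorem for
uniformly parabolic Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krylov proved that the upper and lower cut-off approximations of a
uniformly parabolic Isaacs equation approach each other if the
leading coefficients are H\"older continuous in $x$ with an exponent
slightly below $1/2$. The rate is algebraic if the other data are also
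H\"older continuous in $x$. We give a short proof. At a maximum point
of their difference the two approximations have a common tangent plane.
We subtract this plane and double the variables in a small cylinder.
Apart from the two earlier theorems on which the statement rests, the
proof uses only the maximum principle. Existence, uniqueness, and
$C^{1+\chi}$ regularity of viscosity solutions follow.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the proof of the central theorem of
Krylov's paper \cite{Kr15}, Theorem 2.4 there, and to recover its
consequences for viscosity solutions.

Let $G\subset\bR^{d}$ be a bounded open set with $C^{2}$ boundary,
let $T\in(0,\infty)$, and put $Q=(0,T)\times G$. Time runs backward,
so the parabolic boundary of a cylinder $\Omega=(t_{0},t_{1})\times U$ is
$$
\partial'\Omega=\bar\Omega\setminus\big([t_{0},t_{1})\times U\big).
$$
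For $\alpha,\beta$ in separable metric spaces $A,B$, let
$a^{\alpha\beta}$, $b^{\alpha\beta}$, $c^{\alpha\beta}$,
$f^{\alpha\beta}$ be functions of $(t,x)\in\bR^{d+1}$. The first takes
values in symmetric matrices, the second in $\bR^{d}$, and the last two
in $\bR$. Summing over repeated indices $i,j$, set
$$
F[u]=\sup_{\alpha\in A}\inf_{\beta\in B}
\big[a^{\alpha\beta}_{ij}D_{ij}u+b^{\alpha\beta}_{i}D_{i}u
-c^{\alpha\beta}u+f^{\alpha\beta}\big].
$$
We study the problem
\begin{equation}\label{eq:isaacs}
\partial_{t}u+F[u]=0\quad\text{in }Q,\qquad
u=g\quad\text{on }\partial'Q.
\end{equation}
A function $w\in C(\bar Q)$ is a viscosity subsolution of the equation
if, for every smooth $\phi$, we have $\partial_{t}\phi+F[\phi]\geq0$ at
each point of $[0,T)\times G$ where $w-\phi$ has a local maximum equal
to zero (relative to that set). Supersolutions are defined with minima
and the opposite inequality. A viscosity solution is both.

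Viscosity solutions exist as soon as the data are continuous, by
Crandall, Kocan, Lions, and \'Swi\k{e}ch \cite{CKLS} (1999). Their
interior $C^{1+\chi}$ regularity is due to Wang \cite{Wa} (1992) and
Crandall, Kocan, and \'Swi\k{e}ch \cite{CKS} (2000). Uniqueness is
harder. For elliptic equations, Ishii and Lions \cite{IL} (1990) treat
$a\in C^{\gamma}$ with $\gamma>1/2$, while Trudinger \cite{Tr} (1988)
and Jensen and \'Swi\k{e}ch \cite{JS} (2005) allow $\gamma$ slightly
below $1/2$. We take this history from \cite{Kr14b}, where more details
can be found.

Krylov treats such $\gamma$ in \cite{Kr14b} (elliptic equations),
\cite{Kr15} (parabolic equations), and \cite{Kr17} (more general
parabolic operators). He places the solution between strong solutions
$u_{-K}\leq u_{K}$ of two cut-off equations and proves that
$u_{K}-u_{-K}\to0$ as $K\to\infty$. These papers contain the only
proofs of this convergence that we know. All three follow an idea from
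Section 5.A of Crandall, Ishii, and Lions \cite{CIL} (1992): the
variables are doubled in the whole domain after a mollification of one
function has been subtracted from both. The higher derivatives of this
mollification produce error terms, which have to be balanced against
each other. In addition, the comparison theorem of \cite{Kr15} concerns
smooth functions. To apply it, $u_{\pm K}$ are mollified again and
corrected by solving a Bellman equation, which requires both the
classical and the $W^{1,2}_{p}$ theory of that equation.

We locate a maximum point first and double the variables afterwards,
only in a small cylinder at that point. There the two functions have a
common tangent plane, which can take the place of the mollification.
A plane has no second derivatives, so the error terms just mentioned do
not occur. Since the cylinder is small, the lower-order terms are
handled by continuity. We also work with $u_{\pm K}$ themselves, so no
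auxiliary equation has to be solved.

This use of the tangent plane is our contribution, and the other
ingredients are known. The doubling of variables and the use of
$a^{1/2}$ are standard (see \cite{IL}, \cite{CIL}). The idea that
$C^{1+\chi}$ regularity lowers the exponent $1/2$ is in \cite{CIL}.
Subtracting affine functions at small scales is familiar from
regularity theory \cite{Ca}. Lemma \ref{lem:bony} is a parabolic form
of Bony's maximum principle \cite{Bo}, and the maximum principle for
Sobolev functions of doubled variables is also used in \cite{Kr14a}.

Section \ref{sec:main} states the results and lists what we quote for
the main theorem. Section \ref{sec:aux} contains the local estimate,
from which the main theorem is derived in Section \ref{sec:proof}.
Section \ref{sec:visc} deals with viscosity solutions. The application
to finite differences (Theorem 2.6 of \cite{Kr15}) uses the main theorem
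only through its statement, and we do not revisit it.

\section{Main results}\label{sec:main}

Fix $\delta\in(0,1)$ and $K_{0}\geq0$. For $\mu\in(0,1)$ let
$\bS_{\mu}$ be the set of symmetric matrices with eigenvalues in
$[\mu,\mu^{-1}]$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm.
Let $\chi=\chi(d,\delta)\in(0,1)$ be the exponent from
Theorem \ref{thm:reg} below. Fix $\gamma\in(0,1/2]$ such that
\begin{equation}\label{eq:nu}
\nu:=\chi-\frac{1-2\gamma}{1-\gamma}>0,
\qquad\text{that is,}\qquad \gamma>\frac{1-\chi}{2-\chi}.
\end{equation}
The value used in \cite{Kr15} is $\gamma=(4-3\chi)/(8-4\chi)$. It is
admissible, with $\nu=\chi(2-\chi)/(4-\chi)$.

\begin{assumption}\label{ass}
(i) We have $a^{\alpha\beta}\in\bS_{\delta}$,
$|b^{\alpha\beta}|\leq K_{0}$, $0\leq c^{\alpha\beta}\leq K_{0}$, and
$|f^{\alpha\beta}|\leq K_{0}$. The function $g$ is continuous and
$\|g\|_{W^{1,2}_{\infty}(\bR^{d+1})}\leq K_{0}$.

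(ii) There is a continuous increasing function $\omega$ with
$\omega(0)=0$ such that, for all $\alpha,\beta,t,x,y$,
\begin{gather*}
\|a^{\alpha\beta}(t,x)-a^{\alpha\beta}(t,y)\|\leq K_{0}|x-y|^{\gamma},\\
|q^{\alpha\beta}(t,x)-q^{\alpha\beta}(t,y)|\leq K_{0}\omega(|x-y|),
\qquad q=b,c,f.
\end{gather*}

(iii) The functions $a,b,c,f$ are uniformly continuous in $t$, uniformly
in $\alpha,\beta,x$. At each $(t,x)$ they are continuous in $\beta$, and
continuous in $\alpha$ uniformly in $\beta$.
\end{assumption}

This assumption is in force throughout. Unless stated otherwise, $N$
denotes constants depending only on $d,\delta,K_{0},\gamma$, and $Q$.
Put $\rho(x)=\dist(x,G^{c})$ and
\begin{gather*}
G_{\varepsilon}=\{\rho>\varepsilon\},\qquad
Q_{\varepsilon}=(0,T-\varepsilon^{2})\times G_{\varepsilon},\\
B_{r}(x)=\{y:|y-x|<r\},\qquad C_{r}(t,x)=(t,t+r^{2})\times B_{r}(x).
\end{gather*}
We call $(t,x)$ the vertex of $C_{r}(t,x)$, and write $B_{r}$, $C_{r}$
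when the center or vertex is the origin.

Let $P$ be the convex, positive homogeneous function of symmetric
matrices constructed in \cite{Kr13}. It has the form
$P(X)=\sup_{a\in\Gamma}a_{ij}X_{ij}$, where
$\Gamma\subset\bS_{\hat\delta}$ and
$\hat\delta=\hat\delta(d,\delta)\in(0,\delta)$. For $K\geq1$ set
$$
F_{K}[u]=\max\big(F[u],P(D^{2}u)-K\big),\quad
F_{-K}[u]=\min\big(F[u],K-P(-D^{2}u)\big).
$$
The functions to be compared are defined by Theorem 2.1 of \cite{Kr13},
applied to $F[u]$ and to $-F[-u]$.

\begin{theorem}[\cite{Kr13}]\label{thm:exist}
For each $K\geq1$ and each choice of sign there is a unique
$u_{\pm K}\in W^{1,2}_{\infty,loc}(Q)\cap C(\bar Q)$ such that
$$
\partial_{t}u_{\pm K}+F_{\pm K}[u_{\pm K}]=0\quad\text{a.e.\ in }Q,
\qquad u_{\pm K}=g\quad\text{on }\partial'Q.
$$
The functions $\partial_{t}u_{\pm K}$, $Du_{\pm K}$, and
$\rho D^{2}u_{\pm K}$ are bounded in $Q$.
\end{theorem}

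Our tool is the classical maximum principle for strong solutions
(\cite{Kr76}; see also Theorem 7.1 of \cite{Li}). In any number $n$ of
space variables, put
$$
\cM_{\mu}[z]=\max_{a\in\bS_{\mu}}a_{ij}D_{ij}z+K_{0}|Dz|,
\qquad \cM=\cM_{\hat\delta}.
$$

\medskip\noindent
{\bf(MP)} {\em Let $\Omega\subset\bR^{1+n}$ be a bounded cylinder and
$z\in W^{1,2}_{\infty,loc}(\Omega)\cap C(\bar\Omega)$. If
$\partial_{t}z+\cM_{\mu}[z]\geq0$ a.e.\ on $\{z>0\}$ and $z\leq0$ on
$\partial'\Omega$, then $z\leq0$ in $\bar\Omega$.}
\medskip

Since $c^{\alpha\beta}\geq0$, each of the operators $H=F,F_{K},F_{-K}$
satisfies
\begin{equation}\label{eq:lin}
H[u]-H[v]\leq\cM[u-v]\quad\text{at points where }u\geq v.
\end{equation}

\begin{lemma}\label{lem:bdry}
For all $K,K'\geq1$ we have in $\bar Q$
$$
u_{-K'}\leq u_{K},\qquad u_{K}-u_{-K}\leq N\min(\rho,T-t).
$$
\end{lemma}

\begin{proof}
Since $F_{-K'}\leq F\leq F_{K}$,
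\begin{equation}\label{eq:subsuper}
\partial_{t}u_{K}+F[u_{K}]\leq0\leq\partial_{t}u_{-K'}+F[u_{-K'}]
\quad\text{a.e.}
\end{equation}
Thus \eqref{eq:lin} and (MP) give the first inequality.

Next, $|F_{\pm K}[g]|\leq|F[g]|+|P(\pm D^{2}g)|$, so
$|\partial_{t}g+F_{\pm K}[g]|\leq N'$ with $N'$ independent of $K$.
By \eqref{eq:lin}, both $z=u_{K}-g$ and $z=g-u_{-K}$ satisfy
$\partial_{t}z+\cM[z]\geq-N'$ a.e.\ on $\{z>0\}$. As $\cM$ is
subadditive, (MP) gives $z\leq\psi$ for every smooth $\psi\geq0$ with
$\partial_{t}\psi+\cM[\psi]\leq-N'$ in $Q$.

One such function is $N'(T-t)$. For another, let $B_{R}(y)$ be an
exterior ball touching $\partial G$ at $x_{0}$, with $R$ independent of
$x_{0}$. Then $\psi=N''(e^{-kR^{2}}-e^{-k|x-y|^{2}})$ qualifies if first
$k$ and then $N''$ are chosen large, and $\psi\leq N|x-x_{0}|$. Taking
$x_{0}$ nearest to $x$, we get $z\leq N\rho$. Adding the estimates for
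the two functions $z$ finishes the proof.
\end{proof}

For a cylinder $\Omega$, let $\|u\|_{C^{1+\chi}(\Omega)}$ be the least
$M$ such that in $\Omega$
\begin{gather*}
|u|\leq M,\qquad |u(t,x)-u(t,y)|\leq M|x-y|,\\
|u(t,x)-u(s,x)|\leq M|t-s|^{(1+\chi)/2},\\
|Du(t,x)-Du(s,y)|\leq M\big(|x-y|^{\chi}+|t-s|^{\chi/2}\big).
\end{gather*}
Up to a numerical factor this is the norm used in \cite{Kr15}. The
exponent $\chi$ comes from Theorem 5.4 of \cite{Kr14a}, which we use in
the same form as \cite{Kr15} does. That theorem needs only a VMO
condition on $a^{\alpha\beta}$ in $x$, so $\chi$ does not depend on
$\gamma$.

\begin{theorem}[\cite{Kr14a}]\label{thm:reg}
There are $\chi=\chi(d,\delta)\in(0,1)$ and
$N_{0}=N_{0}(d,\delta,K_{0},\gamma,G)\geq1$ such that, for all $K\geq1$
and $\varepsilon\in(0,1]$ with $Q_{\varepsilon}\neq\emptyset$,
$$
\|u_{\pm K}\|_{C^{1+\chi}(Q_{\varepsilon})}\leq
N_{0}\varepsilon^{-1-\chi}.
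$$
\end{theorem}

Theorems \ref{thm:exist} and \ref{thm:reg} predate \cite{Kr15} and are
its starting point too. Together with (MP), they are all that we quote in
proving the main theorem.

\begin{theorem}\label{thm:main}
As $K\to\infty$, $u_{K}-u_{-K}\to0$ uniformly in $\bar Q$. If
$\omega(s)=s^{\tau}$ with $\tau\in(0,1)$, then for all $K\geq1$
\begin{equation}\label{eq:rate}
0\leq u_{K}-u_{-K}\leq NK^{-\xi}\quad\text{in }\bar Q,
\qquad \xi=\frac{\min(\nu,\tau)}{12}.
\end{equation}
\end{theorem}

\begin{remark}
For $\gamma=(4-3\chi)/(8-4\chi)$, the exponent $\xi$ depends only on
$\tau,d,\delta$, and $N$ only on $d,\delta,K_{0},Q$. So
Theorem \ref{thm:main} contains Theorem 2.4 of \cite{Kr15} in full.
The range \eqref{eq:nu} is what the proof gives, and we claim neither
novelty nor sharpness for it. Its lower end tends to zero as $\chi\to1$,
as anticipated in Remark 2.1 of \cite{Kr15}.
\end{remark}

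The next result contains Theorem 2.5 of \cite{Kr15}.

\begin{theorem}\label{thm:visc}
{\rm(i)} The functions $u_{K}$ and $u_{-K}$ converge uniformly in
$\bar Q$ to the same limit $v$.

{\rm(ii)} The function $v$ is the only viscosity solution of
\eqref{eq:isaacs} in $C(\bar Q)$.

{\rm(iii)} If $\omega(s)=s^{\tau}$, then $|u_{\pm K}-v|\leq NK^{-\xi}$
for all $K\geq1$.

{\rm(iv)} For $\varepsilon$ as in Theorem \ref{thm:reg},
$\|v\|_{C^{1+\chi}(Q_{\varepsilon})}\leq N_{0}\varepsilon^{-1-\chi}$.
\end{theorem}

Indeed, put $v=\inf_{K\geq1}u_{K}$. Lemma \ref{lem:bdry} gives
$u_{-K}\leq v\leq u_{K}$, so (i) and (iii) follow from
Theorem \ref{thm:main}. Then (iv) follows from Theorem \ref{thm:reg}
and the Arzel\`a--Ascoli theorem. We prove (ii) in
Section \ref{sec:visc}.

\section{An auxiliary result}\label{sec:aux}

In this section the constants $N$ depend only on $d,\delta$, and $K_{0}$.

\begin{theorem}\label{thm:local}
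There is $N_{1}=N_{1}(d,\delta,K_{0})\geq1$ with the following property.
Let $r\in(0,1]$, $M\geq1$, $K\geq N_{1}Mr^{-2}$, and
$C=C_{r}(t_{0},x_{0})$. Let $u,v\in W^{1,2}_{\infty}(C)\cap C(\bar C)$
have $C^{1+\chi}(C)$ norms at most $M$ and satisfy
\begin{equation}\label{eq:ineq}
\partial_{t}u+F_{K}[u]\geq0\geq\partial_{t}v+F_{-K}[v]
\quad\text{a.e.\ in }C.
\end{equation}
Suppose that, for a constant $\sigma$, the function $u-v+\sigma t$
attains its maximum over $\bar C$ at $(t_{0},x_{0})$, and that
$u\geq v$ at this point. Then
$$
\sigma\leq N_{1}M\big(r^{\nu}+\omega(2r)\big).
$$
\end{theorem}

We need a substitute for the second derivative test.

\begin{lemma}\label{lem:bony}
Let $C_{R}\subset\bR^{1+n}$, and let
$\Phi\in W^{1,2}_{\infty}(C_{R})\cap C(\bar C_{R})$ attain its maximum
over $\bar C_{R}$ at the origin. Then, for every $\theta>0$, the set
where $\partial_{t}\Phi\leq\theta$ and $D^{2}\Phi\leq\theta I$ has
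positive measure.
\end{lemma}

\begin{proof}
Suppose not, and let $\Lambda$ bound $|\partial_{t}\Phi|+|\Delta\Phi|$.
At almost every point, either $\partial_{t}\Phi>\theta$, or
$e_{i}e_{j}D_{ij}\Phi>\theta$ for some unit vector $e$. For
$\mu\in(0,1/2]$ take $a=\mu I$ in the first case and
$a=\mu I+(2\mu)^{-1}e\otimes e$ in the second. Then $a\in\bS_{\mu}$ and
$$
\partial_{t}\Phi+a_{ij}D_{ij}\Phi\geq
\min\big(\theta-\mu\Lambda,\ \theta/(2\mu)-\Lambda\big)\geq\theta/2
$$
once $\mu$ is fixed small enough. Hence, for small $\varepsilon>0$,
$$
z=\Phi-\Phi(0)+\varepsilon(R^{2}-t-|x|^{2})
$$
satisfies $\partial_{t}z+\cM_{\mu}[z]\geq0$ a.e. But $z\leq0$ on
$\partial'C_{R}$ and $z(0)>0$, contrary to (MP).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $(t_{0},x_{0})=0$. The gradients of $u$ and $v$
extend continuously to $\bar C$. Since $(u-v)(0,\cdot)$ has a maximum at
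$x=0$, we have $Du(0)=Dv(0)=:p$. Put $\kappa=2Mr^{\chi}$. Then in
$\bar C$
\begin{equation}\label{eq:flat}
|Du-p|,\quad|Dv-p|,\quad|u-u(0)|,\quad|v-v(0)|\ \leq\ \kappa.
\end{equation}
Set
$$
h=r^{1/(1-\gamma)},\qquad\lambda=\kappa/h,\qquad\theta=\kappa h/r^{2}.
$$
Since $h^{1-\gamma}=r$ and $r^{2}\leq h\leq r$,
\begin{equation}\label{eq:par}
\lambda h^{2\gamma}=\theta=2Mr^{\nu},\qquad
\kappa\leq\theta\leq\lambda\leq2Mr^{-2}.
\end{equation}

{\em Step 1. Doubling the variables.} For $t\in[0,r^{2}]$ and
$x,y\in\bar B_{r}$ define
\begin{multline*}
\Phi(t,x,y)=u(t,x)-v(t,y)+\sigma t-p\cdot(x-y)\\
-\lambda|x-y|^{2}-\theta\big(t+|x|^{2}+|y|^{2}\big).
\end{multline*}
By hypothesis $u(t,x)-v(t,x)+\sigma t\leq\Phi(0)$, and by
\eqref{eq:flat}
$$
v(t,x)-v(t,y)-p\cdot(x-y)\leq\kappa|x-y|.
$$
Adding these and writing $s=|x-y|$, we obtain
\begin{equation}\label{eq:key}
\Phi(t,x,y)-\Phi(0)\leq
\kappa s(1-s/h)-\theta\big(t+|x|^{2}+|y|^{2}\big).
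\end{equation}
The first term on the right is at most $\kappa h/4=\theta r^{2}/4$, and
it is negative if $s>h$. At a maximum point of $\Phi$ the left side is
nonnegative. So at such a point
$$
t+|x|^{2}+|y|^{2}\leq r^{2}/4,\qquad|x-y|\leq h.
$$

Apply Lemma \ref{lem:bony}, with $n=2d$, in a small cylinder with vertex
at this point. By Fubini's theorem we may discard the null set on which
\eqref{eq:ineq} fails at $(t,x)$ or at $(t,y)$. We get a point
$(t,x,y)$ with $|x-y|\leq2h$ at which
$\partial_{t}\Phi\leq\theta$ and $D^{2}\Phi\leq\theta I$.
From now on $u$ is evaluated at $(t,x)$ and $v$ at $(t,y)$, and the same
goes for their derivatives and the operators applied to them.

The first inequality reads
$\partial_{t}u-\partial_{t}v+\sigma\leq2\theta$, so by \eqref{eq:ineq}
\begin{equation}\label{eq:sigma}
\sigma\leq2\theta+F_{K}[u]-F_{-K}[v].
\end{equation}
With $X=D^{2}u$ and $Y=D^{2}v$, the second says that for all
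$\zeta,\eta\in\bR^{d}$
\begin{equation}\label{eq:matrix}
X\zeta\cdot\zeta-Y\eta\cdot\eta\leq
2\lambda|\zeta-\eta|^{2}+3\theta\big(|\zeta|^{2}+|\eta|^{2}\big).
\end{equation}

{\em Step 2. Removing the cut-off.} Taking $\eta=0$ or $\zeta=0$ in
\eqref{eq:matrix} shows that $X$ and $-Y$ are at most $10Mr^{-2}I$.
Hence each of the numbers $F[u]$, $P(X)$, $-F[v]$, $P(-Y)$ is at most
$N_{2}Mr^{-2}$, where $N_{2}=N_{2}(d,\delta,K_{0})$. We require
$N_{1}\geq2N_{2}$. Then
\begin{align*}
F_{K}[u]-F_{-K}[v]
&=\max\big(F[u],P(X)-K\big)+\max\big(-F[v],P(-Y)-K\big)\\
&\leq\max\big(F[u]-F[v],0\big),
\end{align*}
because the three sums that contain $K$ are at most
$2N_{2}Mr^{-2}-K\leq0$.

{\em Step 3. Estimating $F[u]-F[v]$.} Fix $\alpha,\beta$ and omit them.
Let $S=a(t,x)^{1/2}$ and $S'=a(t,y)^{1/2}$. Taking the Hilbert--Schmidt
product of the identity
$$
S(S-S')+(S-S')S'=a(t,x)-a(t,y)
$$
with $S-S'$ gives $2\sqrt{\delta}\,\|S-S'\|\leq K_{0}(2h)^{\gamma}$.
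Use the $k$th columns of $S$ and $S'$ as $\zeta$ and $\eta$ in
\eqref{eq:matrix}, and sum over $k$. By \eqref{eq:par},
$$
a_{ij}(t,x)X_{ij}-a_{ij}(t,y)Y_{ij}
\leq2\lambda\|S-S'\|^{2}+6d\delta^{-1}\theta
\leq N(\lambda h^{2\gamma}+\theta)=2N\theta.
$$
By \eqref{eq:flat} and $u(0)\geq v(0)$, we have $|Du-Dv|\leq2\kappa$ and
$u-v\geq-2\kappa$. Since $c\geq0$ and $|x-y|\leq2r$, it follows that
\begin{multline*}
(b\cdot Du-cu+f)(t,x)-(b\cdot Dv-cv+f)(t,y)\\
\leq4K_{0}\kappa+3K_{0}M\omega(2r).
\end{multline*}
Both estimates are uniform in $\alpha,\beta$, and $\kappa\leq\theta$.
Therefore
$$
F[u]-F[v]\leq N\theta+NM\omega(2r).
$$
Together with \eqref{eq:sigma}, Step 2, and $\theta=2Mr^{\nu}$, this
proves the theorem.
\end{proof}

\begin{remark}
The choice of $h$ makes the H\"older error $\lambda h^{2\gamma}$ equal
to the coefficient $\theta$ needed for localization in \eqref{eq:key}.
Their common value is $\kappa r^{-(1-2\gamma)/(1-\gamma)}$. Without the
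term $p\cdot(x-y)$ we would only have $\kappa$ of order $M$, and this
value would not be small. The tangent plane supplies the factor
$r^{\chi}$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $r=K^{-1/4}$ and $N_{3}=\sqrt{N_{0}N_{1}}$, and let
$N_{3}r\leq\varepsilon\leq1$. Set
$$
M=N_{0}\varepsilon^{-2},\qquad
\sigma=2N_{1}M\big(r^{\nu}+\omega(2r)\big).
$$
Then $r\leq\varepsilon$ and $N_{1}Mr^{-2}\leq r^{-4}=K$.

Let $(t_{0},x_{0})$ be a maximum point of $u_{K}-u_{-K}+\sigma t$ in
$\bar Q$. Suppose that $\rho(x_{0})$ and $T-t_{0}$ both exceed
$2\varepsilon$. Then $C_{r}(t_{0},x_{0})\subset Q_{\varepsilon}$. By
Theorems \ref{thm:exist} and \ref{thm:reg} and Lemma \ref{lem:bdry},
Theorem \ref{thm:local} applies to $u=u_{K}$ and $v=u_{-K}$. It gives
$\sigma\leq\sigma/2$, which is false.

Hence $\min(\rho(x_{0}),T-t_{0})\leq2\varepsilon$, and
Lemma \ref{lem:bdry} shows that $u_{K}-u_{-K}\leq N\varepsilon$ at
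$(t_{0},x_{0})$. So everywhere in $\bar Q$
\begin{equation}\label{eq:final}
0\leq u_{K}-u_{-K}\leq N\varepsilon+\sigma T
\leq N\varepsilon+N\varepsilon^{-2}
\big(K^{-\nu/4}+\omega(2K^{-1/4})\big).
\end{equation}
Letting $K\to\infty$ and then $\varepsilon\downarrow0$ proves the first
assertion.

If $\omega(s)=s^{\tau}$, the last bracket in \eqref{eq:final} is at most
$3K^{-3\xi}$. Take $\varepsilon=K^{-\xi}$. Since $\xi\leq1/12$, this
choice is admissible for $K\geq N_{3}^{6}$, and it gives
\eqref{eq:rate}. For $1\leq K\leq N_{3}^{6}$, estimate \eqref{eq:rate}
follows from Lemma \ref{lem:bdry} after increasing $N$. \qed

\section{Proof of assertion (ii) of Theorem \ref{thm:visc}}
\label{sec:visc}

The difficulty has been dealt with in Theorem \ref{thm:main}. What
remains is standard and follows the plan of Section 5 of \cite{Kr15}.

{\em Existence.} By assertion (i), $v\in C(\bar Q)$ and $v=g$ on
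$\partial'Q$. Let $\phi$ be smooth and let $v-\phi$ have a local maximum
equal to zero at $(t_{0},x_{0})\in[0,T)\times G$. Suppose that
$\partial_{t}\phi+F[\phi]<0$ there. By continuity, for small
$r,\varepsilon>0$ the function
$$
\psi=\phi+\varepsilon\big(t-t_{0}+|x-x_{0}|^{2}-r^{2}\big)
$$
satisfies $\partial_{t}\psi+F[\psi]\leq0$ in $C_{r}(t_{0},x_{0})$. On
the parabolic boundary of this cylinder,
$\psi\geq\phi\geq v\geq u_{-K}$. Thus \eqref{eq:lin},
\eqref{eq:subsuper}, and (MP) give
$$
u_{-K}(t_{0},x_{0})\leq\psi(t_{0},x_{0})=v(t_{0},x_{0})-\varepsilon r^{2}
$$
for all $K$, contrary to (i). So $v$ is a subsolution. The symmetric
argument with $u_{K}$ shows that it is a supersolution.

{\em Uniqueness.} Here, and only here, we use the parabolic Aleksandrov
estimate for viscosity subsolutions (see \cite{Wa}, and \cite{CFKS} for
operators with a gradient term).

\medskip\noindent
{\em Let $\Omega\subset\bR^{d+1}$ be a bounded cylinder and
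$z,q\in C(\bar\Omega)$, $q\geq0$. Suppose that
$\partial_{t}\phi+\cM[\phi]\geq-q$ at each point of $\Omega$ where $z>0$
and $z-\phi$ has a local maximum equal to zero, with $\phi$ smooth. Then,
with $N=N(d,\delta,K_{0},\Omega)$,}
\begin{equation}\label{eq:abp}
\max_{\bar\Omega}z\leq\max_{\partial'\Omega}z_{+}
+N\|q\|_{L_{d+1}(\Omega)}.
\end{equation}
\medskip

Let $w\in C(\bar Q)$ be a viscosity solution of \eqref{eq:isaacs}. Fix
$K$ and a small $\varepsilon>0$, and put
$\Omega=(\varepsilon,T-\varepsilon)\times G_{\varepsilon}$. Let
$u^{m}$ be standard mollifications of $u_{K}$. They converge to $u_{K}$
uniformly in $\bar\Omega$, and $\partial_{t}u^{m}$, $Du^{m}$,
$D^{2}u^{m}$ converge boundedly and a.e. So, by \eqref{eq:subsuper}, the
continuous functions $q_{m}=(\partial_{t}u^{m}+F[u^{m}])_{+}$ tend to
zero in $L_{d+1}(\Omega)$.

Put $z=w-u^{m}$. If $z-\phi$ has a local maximum equal to zero at a point
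where $z>0$, then $u^{m}+\phi$ is a test function for $w$ there. By
\eqref{eq:lin}, at that point
$$
0\leq\partial_{t}(u^{m}+\phi)+F[u^{m}+\phi]
\leq q_{m}+\partial_{t}\phi+\cM[\phi].
$$
Apply \eqref{eq:abp} and let $m\to\infty$. This gives
$w-u_{K}\leq\max_{\partial'\Omega}(w-u_{K})_{+}$ in $\Omega$. The right
side tends to zero as $\varepsilon\downarrow0$, because $w=u_{K}$ on
$\partial'Q$. Hence $w\leq u_{K}$. In the same way $w\geq u_{-K}$, and
letting $K\to\infty$ gives $w=v$. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, {\em Principe du maximum dans les espaces de
Sobolev}, C. R. Acad. Sci. Paris S\'er. A-B 265 (1967), A333--A336.

\bibitem{Ca} L.A. Caffarelli, {\em Interior a priori estimates for
solutions of fully non-linear equations}, Ann. of Math. 130 (1989),
189--213.

\bibitem{CFKS} M.G. Crandall, K. Fok, M. Kocan, and A. \'Swi\k{e}ch,
{\em Remarks on nonlinear uniformly parabolic equations}, Indiana Univ.
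Math. J. 47 (1998), 1293--1326.

\bibitem{CIL} M.G. Crandall, H. Ishii, and P.-L. Lions, {\em User's guide
to viscosity solutions of second order partial differential equations},
Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CKLS} M.G. Crandall, M. Kocan, P.-L. Lions, and A. \'Swi\k{e}ch,
{\em Existence results for boundary problems for uniformly elliptic and
parabolic fully nonlinear equations}, Electron. J. Differential Equations
(1999), No. 24.

\bibitem{CKS} M.G. Crandall, M. Kocan, and A. \'Swi\k{e}ch,
{\em $L^{p}$-theory for fully nonlinear uniformly parabolic equations},
Comm. Partial Differential Equations 25 (2000), 1997--2053.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully
nonlinear second-order elliptic partial differential equations},
J. Differential Equations 83 (1990), 26--78.

\bibitem{JS} R. Jensen and A. \'Swi\k{e}ch, {\em Uniqueness and existence
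of maximal and minimal solutions of fully nonlinear elliptic PDE},
Commun. Pure Appl. Anal. 4 (2005), 199--207.

\bibitem{Kr76} N.V. Krylov, {\em Sequences of convex functions and
estimates of the maximum of the solution of a parabolic equation},
Siberian Math. J. 17 (1976), 226--236.

\bibitem{Kr13} N.V. Krylov, {\em An ersatz existence theorem for fully
nonlinear parabolic equations without convexity assumptions}, SIAM J.
Math. Anal. 45 (2013); arXiv:1211.3732.

\bibitem{Kr14a} N.V. Krylov, {\em On $C^{1+\alpha}$ regularity of
solutions of Isaacs parabolic equations with VMO coefficients}, NoDEA
Nonlinear Differential Equations Appl. 21 (2014); arXiv:1211.4882.

\bibitem{Kr14b} N.V. Krylov, {\em To the theory of viscosity solutions
for uniformly elliptic Isaacs equations}, J. Funct. Anal. 267 (2014),
4321--4340; arXiv:1404.1629.

\bibitem{Kr15} N.V. Krylov, {\em To the theory of viscosity solutions for
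uniformly parabolic Isaacs equations}, arXiv:1405.0633 (2014).

\bibitem{Kr17} N.V. Krylov, {\em Uniqueness for $L_{p}$-viscosity
solutions for uniformly parabolic Isaacs equations with measurable lower
order terms}, arXiv:1710.09353 (2017).

\bibitem{Li} G.M. Lieberman, {\em Second order parabolic differential
equations}, World Scientific, River Edge, NJ, 1996.

\bibitem{Tr} N.S. Trudinger, {\em Comparison principles and pointwise
estimates for viscosity solutions of nonlinear elliptic equations},
Rev. Mat. Iberoamericana 4 (1988), 453--468.

\bibitem{Wa} L. Wang, {\em On the regularity theory of fully nonlinear
parabolic equations: I, II}, Comm. Pure Appl. Math. 45 (1992), 27--76,
141--178.

\end{thebibliography}

\end{document}
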